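\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Depth and orbifold pencils via logarithmic forms]
{Depth of characters and orbifold pencils via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artal Bartolo, Cogolludo-Agust\'{\i}n and Libgober showed that strongly
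independent orbifold pencils on a quasi-projective manifold bound the depth of a
character from below, and that the bound is attained for characters of order two
and weight two. We give a short proof in which the pencils are written down
directly from a basis of a lattice of logarithmic forms. It uses no Albanese
variety and no Stein factorization. We also prove the accompanying assertions on
the Alexander polynomial, including the semisimplicity statement on which one of
them depends.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected quasi-projective manifold. The \emph{depth} of a character
$\chi:\pi_1(X)\to\CC^*$ is the integer
\[
d(\chi):=\dim H^1(X,\chi).
\]
This note simplifies the proof of a theorem which compares the depth with a number
of maps from $X$ to orbicurves.

By the work of Arapura~\cite{arapura}, refined in~\cite{acm}, positive dimensional
families of characters of positive depth come from such maps. Isolated characters
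are not explained by these results. For complements to plane curves, orbifold
pencils were obtained from dihedral covers in~\cite{act} and from roots of the
Alexander polynomial in~\cite{cl}. The following is the main theorem of Artal
Bartolo, Cogolludo-Agust\'{\i}n and Libgober in~\cite{acl}. The terms in it are
defined in sections~\ref{sec-prelim} and~\ref{sec-pencils}.

\begin{theorem}[{\cite[Theorem~1.3]{acl}}]\label{thm-main}
Let $\chi$ be a character of $\pi_1(X)$ of finite order~$m$.
\begin{enumerate}
\item If $(X,\chi)$ admits $n$ strongly independent marked orbifold pencils with a
common target $(\cC,\rho)$, then $d(\chi)\ge n\,d(\rho)$.
\item If $m=2$ and $\chi$ has no weight other than two, then the largest number of
strongly independent marked orbifold pencils $(X,\chi)\to(\CC_{2,2},\rho_0)$ is
exactly $d(\chi)$. Here $\rho_0$ is the non-trivial character which extends
to~$\PP^1_{2,2}$.
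\item Let $\Delta_{X,\chi}$ be the Alexander polynomial associated with $\chi$ and
let $\phi_m$ be the $m$-th cyclotomic polynomial. In the situation of~{\rm(1)},
$\phi_m^{\,n d(\rho)}$ divides $\Delta_{X,\chi}$. In the situation of~{\rm(2)}, the
multiplicity of $t+1$ in $\Delta_{X,\chi}$ is $d(\chi)$, provided
$\Delta_{X,\chi}\ne0$.
\end{enumerate}
\end{theorem}

That markings have finite order is a standing convention of~\cite{acl}. The proviso
$\Delta_{X,\chi}\neq 0$ is implicit there, since otherwise the multiplicity is
undefined. Proposition~\ref{prop-ss} gives a formula valid without it.

The heart of the theorem is part~(2). In~\cite{acl} one constructs the semiabelian
Albanese variety of the double cover $Y$ defined by $\chi$, splits it up to isogeny
under the covering involution $\sigma$, and recognizes one factor as a torus. The
resulting pencils are then made strongly independent by Stein factorization, a step
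which is carried out for $X$ a rational surface.

We start instead from a \emph{basis of the lattice} of classes $a\in H^1(Y,\ZZ)$ with
$\sigma^*a=-a$. Each of them is the class of a logarithmic form $\omega$, and its
pencil is
\[
f=\tfrac12(u+u^{-1}),\qquad u=\exp\Bigl(2\pi i\int\omega\Bigr),
\]
for a suitable constant of integration. Strong independence just says that this
lattice is a direct summand of $H^1(Y,\ZZ)$, which is true because it is a kernel.
So the Albanese variety, its universal property, the isogeny and the Stein
factorization all drop out, and the argument is the same for every~$X$. The formulas
themselves are classical: $u$ is a coordinate of the Albanese map
of~\cite{iitaka}, and $u+u^{-1}$ is used in~\cite{act} to produce pencils from
dihedral covers. For part~(1) we keep the argument of~\cite{acl}.

Part~(3) is deduced in~\cite{acl} from the statement that, for any finite complex,
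the depth of a non-trivial torsion character is the multiplicity of the
corresponding root of the Alexander polynomial \cite[Proposition~2.7]{acl}. This
fails in that generality (see section~\ref{sec-ex-jordan}), since the depth counts
Jordan blocks regardless of their size. The divisibility in~(3) is unaffected, but
the equality requires the blocks at $-1$ to have size one. We prove this in
section~\ref{sec-alex}, which is not needed for (1) and~(2).

Semisimplicity of the torsion of the first Alexander module is known for compact
K\"ahler manifolds \cite[Theorem~1.6]{blw}, and for infinite cyclic covers induced
by an algebraic map to $\CC^*$ (see~\cite{eghmw} and \cite[Corollary~4.4]{survey}).
For arbitrary infinite cyclic covers of $X$, \cite[Theorem~1.8]{blw} bounds the
size of the blocks by two. We use none of these results, and none from~\cite{acl}.
Beyond textbook material we need only the basic facts of mixed Hodge theory listed
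in section~\ref{sec-weight}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Depth and cyclic covers}
Put $\Gamma:=\pi_1(X)$, a finitely presented group. For a $\Gamma$-module $N$, the
group $H^1(X,N)=H^1(\Gamma,N)$ consists of the cocycles $c:\Gamma\to N$,
\[
c(\gamma\gamma')=c(\gamma)+\gamma\, c(\gamma'),
\]
modulo the coboundaries $\gamma\mapsto(\gamma-1)v$, $v\in N$.

Let $\chi$ have finite order and let $p:Y\to X$ be the cover with
$\pi_1(Y)=\ker\chi$. It is a quasi-projective manifold on which the group
$\im\chi\subset\CC^*$ acts algebraically. Denote by $H^1(Y,\CC)_\chi$ the subspace
of $H^1(Y,\CC)$ on which every $g\in\im\chi$ acts as multiplication by the
number~$g$. By the transfer \cite[III.10]{brown}, restriction to $\pi_1(Y)$ is an
isomorphism
\begin{equation}\label{eq-transfer}
H^1(X,\chi)\cong H^1(Y,\CC)_\chi .
\end{equation}
If $\chi$ has order two, the same holds over $\QQ$. In this case we write $\sigma$
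for the covering involution and set
\[
H^-:=\{a\in H^1(Y,\QQ)\mid\sigma^*a=-a\},\qquad\text{so that}\quad \dim H^-=d(\chi).
\]

\subsection{The Alexander polynomial of a character}
This polynomial is attached to an expression $\chi=\xi^{\e}$, where $\xi$ is a
primitive $m$-th root of unity, $m\ge2$, and $\e:\Gamma\to\ZZ$ is an
epimorphism.\footnote{In~\cite{acl}, $H_1(X,\ZZ)$ is assumed to be free for this
purpose, and $\e$ is read off from the coordinates of $\chi$ in a basis. We allow
any choice of $\e$.}
The homology $M:=H_1(\ker\e,\QQ)$ of the infinite cyclic cover is a finitely
generated module over $\Lambda:=\QQ[t^{\pm1}]$, where $t$ acts as conjugation by an
element $\gamma_0$ with $\e(\gamma_0)=1$. Write
\begin{equation}\label{eq-M}
M\cong\Lambda^r\oplus\bigoplus_j\Lambda/(q_j^{e_j}),
\end{equation}
with $q_j\neq t$ monic irreducible polynomials and $e_j\geq1$. The \emph{Alexander
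polynomial} $\Delta_{X,\chi}$ is the order of~$M$. It is $\prod_j q_j^{e_j}$ if
$r=0$, and zero otherwise.

\begin{lemma}\label{lem-hom}
Let $N$ be a $\Lambda$-module on which $t-1$ is invertible, and let
$\gamma\in\Gamma$ act on it as $t^{\e(\gamma)}$. Then
$H^1(\Gamma,N)=\Hom_\Lambda(M,N)$, naturally in~$N$. In particular,
\begin{equation}\label{eq-count}
d(z^\e)=r+\#\{j\mid q_j(z)=0\}\qquad\text{for } z\in\CC^*\setminus\{1\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $t-1$ is invertible, each class contains exactly one cocycle vanishing
at~$\gamma_0$. As $\Gamma=\ker\e\rtimes\langle\gamma_0\rangle$, such cocycles
correspond by restriction to the homomorphisms $c:\ker\e\to N$ with
$c(\gamma_0\gamma\gamma_0^{-1})=t\,c(\gamma)$. For~\eqref{eq-count}, take $N=\CC$
with $t$ acting as~$z$.
\end{proof}

\subsection{Weights and logarithmic forms}\label{sec-weight}
Let $Z$ be a quasi-projective manifold and let $\bar Z$ be a smooth projective
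compactification whose boundary $D$ has normal crossings. A \emph{logarithmic
$q$-form} on $Z$ is a global section of $\Omega^q_{\bar Z}(\log D)$. These forms do
not depend on $\bar Z$ and are preserved by wedge products and algebraic
pull-backs. We use the following facts from~\cite[2.3.5, 3.2 and 8.2.11]{deligne}.
\begin{itemize}
\item[(H1)] Each $H^q(Z,\QQ)$ has a mixed Hodge structure $(W,F)$, compatible with
algebraic maps and cup products. Mixed Hodge structures form an abelian category on
which $\Gr^W$ is exact. The Hodge types of $H^1(Z,\QQ)$ are among $(1,0)$, $(0,1)$
and $(1,1)$.
\item[(H2)] Logarithmic $q$-forms are closed, and taking cohomology classes
identifies the space of these forms with $F^qH^q(Z,\CC)$.
\end{itemize}
In view of the list of types, a mixed Hodge substructure $A\subset H^1(Z,\QQ)$
satisfies
\begin{equation}\label{eq-types}
A_\CC=F^1A_\CC+\overline{F^1A_\CC},\qquad\text{and}\qquad
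A_\CC=F^1A_\CC\ \text{ if }\ \Gr^W_1A=0 .
\end{equation}

\begin{dfn}
The \emph{weights} of $\chi$ are the integers $w$ with $\Gr^W_wH^1(Y,\CC)_\chi\ne0$.
\end{dfn}

\begin{lemma}\label{lem-forms}
Suppose that $\chi$ has order two and no weight other than two. Then each
$a\in H^-$ is the class of a unique logarithmic $1$-form $\omega_a$ on $Y$, and
$\sigma^*\omega_a=-\omega_a$.
\end{lemma}

\begin{proof}
The substructure $H^-=\ker(1+\sigma^*)$ has $\Gr^W_1H^-=0$, so it lies in $F^1$
by~\eqref{eq-types}. Now (H2) gives existence and uniqueness, and uniqueness gives
the last equality.
\end{proof}

\section{Orbifold pencils and depth}\label{sec-pencils}

The definitions in this section are those of~\cite[\S4]{acl}.

\subsection{Orbicurves}
An \emph{orbicurve} $\cC$ is a smooth curve with integers $m_P\geq 2$ attached to
finitely many points~$P$. Its group $\pi_1^{\orb}(\cC)$ is obtained from the
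fundamental group of the complement of these points by killing the $m_P$-th power
of a meridian of each~$P$.

The targets $(\cC,\rho)$ in Theorem~\ref{thm-main} are \emph{marked global
quotients}. This means that $\rho$ is a character of $\pi_1^{\orb}(\cC)$ with finite
image $G$, and that $\cC$ is the orbifold quotient $C/G$, where $C\to\cC$ is the
branched cover with monodromy~$\rho$. The depth of $\rho$ is
$d(\rho)=\dim H^1(C,\CC)_\rho$, the eigenspace being defined as
for~$\chi$.\footnote{In~\cite{acl} the ramification points are removed from $C$.
This does not change the eigenspace. Indeed, let $g\neq1$ fix such a point. The
residue of a $\rho$-eigenclass there is both preserved by $g$ and multiplied by
$g$, so it vanishes.}

\begin{example}\label{ex-c22}
The map $z\mapsto\frac12(z+z^{-1})$ presents the orbicurve $\CC_{2,2}$, with
orbifold points $\pm1$, as the quotient of $\CC^*$ by $z\mapsto z^{-1}$. Its
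monodromy is $-1$ around both points and hence trivial at infinity, so it
is~$\rho_0$. Inversion acts as $-1$ on $H^1(\CC^*,\CC)$, and therefore
$d(\rho_0)=1$.
\end{example}

\subsection{Orbifold pencils}
An \emph{orbifold pencil} is a non-constant holomorphic map $f:X\to\cC$ such that
the divisor $f^*(P)$ is divisible by $m_P$ for every orbifold point~$P$. Let
$X^\circ$ be the complement of these divisors. The map
$\pi_1(X^\circ)\to\pi_1^{\orb}(\cC)$ factors through the surjection
$\pi_1(X^\circ)\to\Gamma$ and defines $f_*:\Gamma\to\pi_1^{\orb}(\cC)$. The pencil
is \emph{marked} if $\chi=\rho\circ f_*$.

A marked pencil has a lift $u:Y\to C$ which commutes with the action of
$\im\chi\subset G$. The lift exists over $X^\circ$ by covering space theory, and it
extends by the Riemann extension theorem because $C\to\cC$ is finite. It is unique
up to the action of~$G$.

\begin{dfn}
Marked pencils $f_1,\dots,f_n$ with lifts $u_1,\dots,u_n$ are \emph{strongly
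independent} if the map
\begin{equation}\label{eq-strong}
(u_{1*},\dots,u_{n*}):H_1(Y,\ZZ)\longrightarrow H_1(C,\ZZ)^n
\end{equation}
is onto.\footnote{In~\cite{acl} the $u_{j*}$ are also asked to be independent over
$\ZZ[G]$. This has to be read modulo the annihilator of $H_1(C,\ZZ)$, which is
non-zero already in Example~\ref{ex-c22}. It then follows from the surjectivity
of~\eqref{eq-strong}.}
\end{dfn}

\subsection{Counting strongly independent pencils}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-main}(1)}]
The transpose of~\eqref{eq-strong} is an equivariant injection
$H^1(C,\CC)^n\to H^1(Y,\CC)$. It carries $H^1(C,\CC)_\rho^{\,n}$ into
$H^1(Y,\CC)_\chi$, so $n\,d(\rho)\le d(\chi)$ by~\eqref{eq-transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-main}(2)}]
Put $n:=d(\chi)$. By part~(1) and Example~\ref{ex-c22}, a strongly independent
family has at most $n$ members. We construct one with $n$ members.

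Let $L$ be the kernel of $1+\sigma^*$ on the free abelian group $H^1(Y,\ZZ)$. It has
rank $n$, and it is a direct summand because the quotient is torsion free. Thus a
basis $a_1,\dots,a_n$ of $L$ extends to a basis of
$H^1(Y,\ZZ)=\Hom(H_1(Y,\ZZ),\ZZ)$, and
\begin{equation}\label{eq-onto}
(a_1,\dots,a_n):H_1(Y,\ZZ)\longrightarrow\ZZ^n\quad\text{is onto.}
\end{equation}

Let $a$ be one of the $a_j$. The form $\omega_a$ of Lemma~\ref{lem-forms} has
integer periods, so
\[
u(y):=\exp\Bigl(2\pi i\int_{y_0}^y\omega_a\Bigr)
\]
is a well-defined holomorphic map $Y\to\CC^*$. The induced map
$H_1(Y,\ZZ)\to H_1(\CC^*,\ZZ)=\ZZ$ is~$a$. The function $u$ is even algebraic: near
the boundary $z_1\cdots z_l=0$ of $Y$ we have
$2\pi i\,\omega_a=dg+\sum n_k\,dz_k/z_k$ with $g$ holomorphic and $n_k\in\ZZ$, so
$u$ is meromorphic on~$\bar Y$.

Since $\sigma^*\omega_a=-\omega_a$, the product $u\cdot\sigma^*u$ is constant.
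Dividing $u$ by a square root of this constant, we obtain $\sigma^*u=u^{-1}$. Hence
$\frac12(u+u^{-1})=f\circ p$ for a non-constant regular function $f$ on~$X$. As $p$
is unramified, the identities
\[
f\circ p\pm1=\frac{(u\pm1)^2}{2u}
\]
show that the divisors $f^*(1)$ and $f^*(-1)$ are even. So $f$ is an orbifold pencil
$X\to\CC_{2,2}$. Over $X^\circ$, the equivariant map $u$ identifies $Y$ with the
pull-back by $f$ of the double cover of Example~\ref{ex-c22}. Comparing monodromies
gives $\chi=\rho_0\circ f_*$, that is, $f$ is marked and $u$ is its lift.

For the pencils $f_1,\dots,f_n$ obtained from $a_1,\dots,a_n$, the
map~\eqref{eq-strong} is~\eqref{eq-onto}. They are therefore strongly independent.
\end{proof}

Note that each $f_{j*}:\Gamma\to\pi_1^{\orb}(\CC_{2,2})$ is onto, since it maps
$\pi_1(Y)$ onto the index two subgroup $\ker\rho_0=\pi_1(\CC^*)$ and $\chi\ne1$.

\section{Depth and roots of Alexander polynomials}\label{sec-alex}

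We keep the notation of~\eqref{eq-M}.

\begin{prop}\label{prop-ss}
Suppose that $\chi=(-1)^\e$ has no weight other than two. Then $e_j=1$ whenever
$q_j=t+1$. Consequently $t+1$ has multiplicity $d(\chi)-r$ in the order of the
torsion submodule of~$M$.
\end{prop}

The proof combines three known ideas. Jordan blocks are detected by products with
the class $\e$ (cf.~\cite{blw,pajitnov}). A holomorphic form whose product with
$\theta$ vanishes survives the deformation of the character in the
direction~$\theta$ (cf.~\cite{gl,arapura}). Finally, the set of such directions is
controlled by the linear independence of exponentials, as in \cite[Lemma~4.3]{dps}.

\begin{proof}
Let $k:=r+\#\{j\mid q_j=t+1,\ e_j\ge2\}$. We must show that $k\le r$. The last
assertion then follows from~\eqref{eq-count}.

\smallskip
\emph{Step 1: a subspace $K\subset H^-$ of dimension $k$ with $p^*\e\cup K=0$.}
By~\eqref{eq-M}, the homomorphisms $M\to\Lambda/(t+1)$ which lift to
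$\Lambda/(t+1)^2$ form a $\QQ$-vector space $K$ of dimension~$k$. By
Lemma~\ref{lem-hom} and~\eqref{eq-transfer} we may view $K$ as a subspace of~$H^-$.
Write $\Lambda/(t+1)^2=\QQ[\nu]/(\nu^2)$ with $t=-(1+\nu)$, so that $\gamma$ acts as
$\chi(\gamma)(1+\e(\gamma)\nu)$. Each element of $K$ is represented by a cocycle $a$
which lifts to a cocycle $a+\nu b$. The cocycle condition gives
\[
\e(\gamma)\,a(\gamma')=b(\gamma\gamma')-b(\gamma)-b(\gamma')
\qquad\text{for }\gamma,\gamma'\in\pi_1(Y).
\]
Hence $p^*\e\cup a$ vanishes in $H^2(\pi_1(Y),\QQ)$, and so in $H^2(Y,\QQ)$.

\smallskip
\emph{Step 2: replacing $\e$ by a logarithmic form.}
Every $a\in K$ is a rational class of type $(1,1)$. By~(H1), the map
$x\mapsto p^*x\cup a$ is thus a morphism of mixed Hodge structures
$H^1(X,\QQ)\to H^2(Y,\QQ)(1)$. The common kernel $A$ of these morphisms is a
substructure containing~$\e$. By~\eqref{eq-types} and~(H2),
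$\e=[\alpha]+\overline{[\beta]}$ for logarithmic forms $\alpha,\beta$ on $X$ with
classes in~$A_\CC$. Put $\theta:=\alpha+\beta$ and
$\theta(\gamma):=\int_\gamma\theta$. Then
\begin{equation}\label{eq-theta}
\re\theta(\gamma)=\e(\gamma)\quad(\gamma\in\Gamma),\qquad\quad
p^*\theta\wedge\omega_a=0\quad(a\in K).
\end{equation}
The first equality holds because $\e$ is real. The second holds by~(H2), since
$p^*\theta\wedge\omega_a$ is a logarithmic $2$-form with zero class.

\smallskip
\emph{Step 3: deforming $\chi$ in the direction $\theta$.}
For $s\in\CC$ define the character
$\chi_s(\gamma):=\chi(\gamma)e^{s\theta(\gamma)}$. Pull all forms back to the
universal cover of $X$, fix a point $x_0$ there, and write $\theta=dh$. For
$a\in K$, the form $e^{sh}\omega_a$ is closed by~\eqref{eq-theta}, and $\gamma^*$
multiplies it by $\chi_s(\gamma)$. Hence
\[
c_{a,s}(\gamma):=\int_{x_0}^{\gamma x_0}e^{sh}\omega_a
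\]
belongs to the space $Z^1(\chi_s)$ of cocycles for $\chi_s$. Let $a$ run through a
basis of $K$ and add the coboundary $\chi_s-1$. These $k+1$ cocycles are linearly
independent for $s=0$, because $c_{a,0}$ restricts to $a$ on $\pi_1(Y)$, while
$\chi-1\neq0$ restricts to zero. By continuity, $\dim Z^1(\chi_s)\ge k+1$ for all
small~$s$.

\smallskip
\emph{Step 4: returning to $\e$.}
Fix a finite presentation of $\Gamma$. A cocycle for a character $\psi$ is given by
its values on the generators, subject to one linear equation for each relator. The
coefficients of these equations are fixed integer combinations of values of~$\psi$.
Taking minors, we see that the condition $\dim Z^1(\psi)\ge k+1$ is a system of
equations $\sum_\gamma n_\gamma\psi(\gamma)=0$, where the sums are finite and the
integers $n_\gamma$ do not depend on~$\psi$.

Consider one such equation. It holds for $\chi_s$ when $s$ is small. The functions
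$s\mapsto e^{\lambda s}$, $\lambda\in\CC$, are linearly independent, so
\[
\sum_{\theta(\gamma)=\lambda}n_\gamma\,\chi(\gamma)=0
\qquad\text{for every }\lambda\in\CC .
\]
Multiply by $e^{s\re\lambda}$ and sum over $\lambda$. By~\eqref{eq-theta}, this
shows that the equation holds for $\psi=\chi e^{s\e}=(-e^s)^\e$, for all $s\in\CC$.
Thus $\dim Z^1(z^\e)\ge k+1$, and hence $d(z^\e)\ge k$, for every $z\in\CC^*$. For
general $z$, formula~\eqref{eq-count} now gives $r\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-main}(3)}]
If $r>0$, then $\Delta_{X,\chi}=0$ and there is nothing to prove. If $r=0$, then
by~\eqref{eq-count} with $z=\xi$, exactly $d(\chi)$ of the $q_j$ are equal
to~$\phi_m$. So $\phi_m^{\,d(\chi)}$ divides $\Delta_{X,\chi}$, and the first
assertion follows from part~(1). The second is Proposition~\ref{prop-ss} with
$r=0$.
\end{proof}

\section{Examples}

The two examples below explain the form of part~(3) and of its proof.

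\subsection{A vanishing Alexander polynomial}
Let $X=\CC\setminus\{\pm1\}$, let $\e$ take the value $1$ on both meridians, and let
$\chi=(-1)^\e$. Then $Y=\CC^*\setminus\{\pm1\}$ is a rational curve, so two is the
only weight, and $d(\chi)=b_1(Y)-b_1(X)=1$. The lattice $L$ is generated by the
class of $dz/(2\pi iz)$. One can take $u=z$, and the pencil is the inclusion
$X\to\CC_{2,2}$. Here $M\cong\Lambda$. Thus $\Delta_{X,\chi}$ can vanish under the
hypotheses of part~(2), and the term $r$ in Proposition~\ref{prop-ss} cannot be
omitted.

\subsection{A Jordan block of size two}\label{sec-ex-jordan}
Let $B=\ZZ[t]/\bigl((t-1)(t+1)^2\bigr)$ and form $B\rtimes\ZZ$, where the generator
of $\ZZ$ acts as~$t$. This is the fundamental group of a $3$-torus bundle over the
circle, and its abelianization is~$\ZZ^2$. Let $\e$ be the projection onto $\ZZ$ and
$\chi=(-1)^\e$. Then $M\cong\Lambda/(t-1)\oplus\Lambda/(t+1)^2$. So $t+1$ has
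multiplicity two in the Alexander polynomial, whereas $d(\chi)=1$
by~\eqref{eq-count}. The equality in part~(3) therefore depends on the algebraic
structure of $X$ and does not follow from the definitions alone.

\end{document}
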